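\documentclass[aps,prb,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\VEV}[1]{\left\langle #1\right\rangle}
\newcommand{\CP}{\mathbb{CP}^{N-1}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}

\title{$b$-Theorem for Random Gauge Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute Gurarie's parameter $b$, the analog of the central charge for
disordered systems, exactly along an entire renormalization group
trajectory, and show that its flow is irreversible. The system consists of
two dimensional Dirac fermions in a random SU$(N)$ gauge potential, and the
running $b$ is read off from the quenched free energy on a cylinder.
Without using replicas, we express this free energy and the Lyapunov
exponents through the ground state metric of the supersymmetric $\CP$ model,
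which obeys the affine Toda equations. We then prove that $b$ decreases
strictly from $N$ to $1/N$. The decrease is invisible at every order of
perturbation theory. The theorem extends to any representation of any
product of unitary groups.
\end{abstract}

\maketitle

The renormalization group flow of a unitary two dimensional field theory is
irreversible, because a function interpolating between the central charges
decreases along it \cite{cZ}. With quenched disorder the natural substitute
for the central charge is the coefficient of the Casimir term in the averaged
free energy \cite{LC}. For noninteracting systems Gurarie \cite{Gur}
identified this coefficient with a parameter $b$ of the supersymmetric field
theory and derived a flow equation $db/dt=-6H$. Here $H$ is a correlator in a
nonunitary theory, and its sign was left open. In the example he worked out,
the abelian random gauge potential, $b$ does not flow.

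Further sum rules were obtained by Cardy \cite{Cardy}. Recently Patil and
Ludwig \cite{PL1,PL2} established monotonicity for randomness generated by
measurements, which corresponds to $R\to1$ replicas. For impurity disorder,
$R\to0$, they give a conditional argument that the Casimir coefficient
increases when the disorder couples to a scalar, and they note that no
nonperturbative theorem is available. The coefficient does increase along the
perturbative flow of a weak random mass \cite{LC,deQ}. A theorem that $b$
decreases must therefore specify the kind of disorder.

In this paper we obtain such a theorem for nonabelian random gauge potentials,
and we find $b$ exactly at all scales. The infrared critical point of this
problem has long been known \cite{NTW,MCW,CKT}. We also rely on two other
earlier results. Bykov \cite{Bykov} related current--current interactions at
level zero to the ${\cal N}=(2,2)$ supersymmetric $\CP$ sigma model, and
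Cecotti and Vafa \cite{CV1,CV2} found the ground state metric of that model.
What we add is that this metric gives the quenched free energy, and that the
resulting $b$ is monotonic. A related use of ${\cal N}=2$ supersymmetry, for
polymers, appears in \cite{FS}.

The hamiltonian is
\be
{\cal H}=\begin{pmatrix}0&D\\ D^\dagger&0\end{pmatrix},\qquad
D=2\bar\partial+A^aT_a,\qquad 2\bar\partial=\partial_t+i\partial_x ,
\ee
where $T_a$ are the hermitian generators of SU$(N)$, $N\ge2$, with
$\Tr T_aT_b=\delta_{ab}$. The two components of the vector potential are
combined into a complex gaussian field of zero mean,
\be
\overline{A^a(r)A^{b*}(r')}=g\,\delta^{ab}\delta(r-r'),\qquad
\overline{A^a(r)A^b(r')}=0 .
\ee
The disorder is marginally relevant and generates a scale
$m\propto\Lambda e^{-2\pi/(Ng)}$. We send the cutoff $\Lambda$ to infinity at
fixed $m$.

We put the system on a cylinder of circumference $L$ and length $\ell$, closed
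into a sphere by a south and a north cap. The fermions are then antiperiodic
around the cylinder. The running $b$ is defined by the free energy per unit
length,
\be
\label{bdef}
F(L)=-\lim_{\ell\to\infty}{1\over\ell}\,\overline{\log\det D^\dagger D}
=fL-{\pi b(L)\over 6L},\qquad f=\lim_{L\to\infty}{F(L)\over L}.
\ee
At a critical point this is the relation between $b$ and the free energy found
in \cite{Gur}, with $b=1$ for one clean Dirac fermion.

We will need the Lyapunov exponents as well. For almost every $A$ there is a
unique matrix function $\Psi$ on the sphere with $D\Psi=0$ and $\Psi=1$ at the
south pole. Its value $M$ at the north pole has unit determinant. We write the
growth rates of the singular values of $M$ with $\ell$ as $2\pi a_j/L$, so that
$a_1\le\dots\le a_N$ and $\sum_ja_j=0$.

Now we can state the result. Let $s=2N\log(mL)$, and let a prime denote $d/ds$.
Let $U_j(s)>0$, with $j$ taken modulo $N$, be the solution of the affine Toda
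equations
\be
\label{toda}
(\log U_j)''=2U_j-U_{j-1}-U_{j+1},\qquad
\prod_{j=0}^{N-1}U_j=e^s,\qquad U_j=U_{N-j},
\ee
which is smooth for all $s$ and satisfies
\be
\label{bc}
U_j\simeq{j(N-j)\over s^2}\quad(s\to-\infty,\ 1\le j\le N-1),\qquad
{U_j\over(mL)^2}\to1\quad(s\to+\infty).
\ee
The second limit is approached exponentially fast in $mL$ (see appendix
\ref{aptt}, which also fixes the normalization of $m$). Then
\begin{align}
\label{lyap}
a_{j+1}-a_j&=(\log U_j)',\qquad 1\le j\le N-1,\\
\label{bexact}
b(L)&=N-12\sum_{j=1}^Na_j^2+24\sum_{j=0}^{N-1}\left[U_j-(mL)^2\right],\\
\label{btheorem}
L{db\over dL}&=-48N\left[(mL)^2-U_0\right]<0\qquad\text{for all }L .
\end{align}

To derive these formulas we use units in which $L=1$. By Quillen's theorem
\cite{Quillen},
\be
\label{quillen}
\det D^\dagger D=\det(D^\dagger D)_{A=0}\;
e^{-c\int\Tr A^\dagger A}\,|\Delta_0(A)|^2 .
\ee
Here $c$ is a constant, and $\Delta_0$ is holomorphic in $A$ and vanishes
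exactly when the Dirac operator has a zero mode. The local factor contributes
only to $f$. In appendix \ref{apzero} we introduce further holomorphic
determinants $\Delta_1,\dots,\Delta_{N-1}$, such that $\Delta_j/\Delta_0$ is a
generic minor of $M$ of order $N-j$. Such a minor grows as the product of the
$N-j$ largest singular values. Setting
$W_j=\lim\ell^{-1}\overline{\log|\Delta_j|^2}$ and $W_N=W_0$, we therefore have
\be
\label{bW}
b=N+{6\over\pi}W_0-C\,(mL)^2,\qquad W_j-W_{j-1}=-4\pi a_j ,
\ee
where the constant $C$ removes the extensive part of $W_0$.

How can $W_0$ differ from zero? Every term in the expansion of $\log\Delta_0$
contains $A$ but not $A^*$, so its average vanishes. The whole effect comes
from the zeros of $\Delta_0$. In fact $dW_j/dg$ is proportional to the density
of the zeros of $\Delta_j$.

These zeros can be counted. If $D\psi=0$, the direction $w$ of the vector
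$\psi$ is a map into $\CP$ which obeys the Riccati equation
\be
\label{riccati}
E^i\equiv2\bar\partial w^i+A^ak^i_a(w)=0,
\ee
where $k_a$ is the holomorphic vector field generated by $T_a$. In appendix
\ref{apsigma} we count the solutions of (\ref{riccati}) by the method of Parisi
and Sourlas \cite{PS} and average over $A$. This produces the topologically
twisted supersymmetric $\CP$ model and gives
\be
\label{corr}
W_j'=\kappa\VEV{\sigma^{N-j}({\rm north})\;\bar\sigma(r)\;
\sigma^j({\rm south})},\qquad 0\le j\le N-1 .
\ee
Here $\sigma$ generates the chiral ring, $\bar\sigma$ is its conjugate, $r$ is
far from both caps, and $\kappa$ is a number. The correlator is a matrix element
between ground states, and in appendix \ref{aptt} we show that it equals $U_j$
and that $\kappa=4\pi$. Thus
\be
\label{key}
W_j'=4\pi U_j .
\ee

It remains to integrate (\ref{key}). Together with (\ref{bW}) it gives
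\be
\label{aprime}
a_j'=U_{j-1}-U_j .
\ee
By (\ref{toda}), the two sides of (\ref{lyap}) then have equal derivatives.
Both vanish in the clean limit $s\to-\infty$ (for the right hand side see
appendix \ref{apmono}), so (\ref{lyap}) holds. The product condition in
(\ref{toda}) now gives $(\log U_0)'=1+a_1-a_N$. Summing by parts,
\be
{1\over2}\Big(\sum_{j=1}^N a_j^2\Big)'
=\sum_{j=1}^{N-1}U_j(a_{j+1}-a_j)+U_0(a_1-a_N)
=\sum_{j=0}^{N-1}U_j'-U_0 .
\ee
Since $W_0$ also vanishes in the clean limit, it follows that
$W_0=4\pi\sum U_j-2\pi\sum a_j^2$. The behavior at large $L$ fixes $C=24N$, and
we obtain (\ref{bexact}) and the equality in (\ref{btheorem}).

Why is the right hand side of (\ref{btheorem}) negative? By (\ref{toda}),
$(mL)^2$ is the geometric mean of the $U_j$. In appendix \ref{apmono} we prove
that for every $s$
\be
\label{order}
U_0<U_1\le U_2\le\dots\le U_{[N/2]} .
\ee
Since $U_j=U_{N-j}$, this puts $U_0$ strictly below the geometric mean, and the
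derivation is complete.

Let us look at the two ends of the flow. For $mL\ll1$, (\ref{toda}) and
(\ref{bc}) give $U_0\simeq e^ss^{2N-2}/[(N-1)!]^2$, so that
\be
b\simeq N-24N(mL)^2+{24\,s^{2N-2}\over[(N-1)!]^2}\,(mL)^{2N}.
\ee
Both corrections are exponentially small in the inverse running disorder
strength. For $mL\gg1$ the Lyapunov exponents become equally spaced,
$a_j\to(2j-N-1)/(2N)$, and
\be
b(\infty)=N-{N^2-1\over N}={1\over N}.
\ee
The approach to this value is exponential in $mL$, with no power law corrections
to scaling.

The limiting value tests the calculation, since we have used no information
about the infrared critical point. With $R$ replicas that point has central
charge $RN-R(N^2-1)/(R+N)$ \cite{NTW}, whose derivative at $R=0$ is indeed
$1/N$. Appendix \ref{aplarge} contains a second test, at intermediate scales
and large $N$.

For SU$(2)$ the answer involves a single Painlev\'e III function \cite{MTW}.
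Put $\rho=8mL$ and $U_{1,0}=(mL)^2e^{\pm\varphi}$. Then
\be
\varphi_{\rho\rho}+{\varphi_\rho\over\rho}=\sinh\varphi,\qquad
b=2-{3\over8}\left(2+\rho\varphi_\rho\right)^2
+{3\over4}\rho^2(\cosh\varphi-1),\qquad
{db\over d\rho}=-{3\over2}\rho\left(1-e^{-\varphi}\right).
\ee

What happens for other gauge groups? Take any representation $V$ of a product of
groups SU$(N_\alpha)$ and U$(1)$, with an independent disorder strength for each
factor. On the sphere the chiral anomaly gives \cite{PW}
\be
\delta\log\Delta_0\propto\int\Tr_V\left(\delta A\;\partial\Psi\,\Psi^{-1}\right),
\ee
with a coefficient independent of $V$. The trace form does not mix the simple
factors with each other or with the abelian ones, and on su$(N_\alpha)$ it is
$I_\alpha\ge0$ times the fundamental one. Hence $\log\Delta_0$ is the sum of the
fundamental contributions with weights $I_\alpha$, plus an abelian term. The
latter is holomorphic and quadratic in $A$, so it averages to zero. Therefore
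\be
b_V(L)=\dim V-\sum_\alpha I_\alpha
\left[N_\alpha-b_{N_\alpha}(m_\alpha L)\right],
\ee
where $b_N$ is the function (\ref{bexact}). This decreases strictly whenever
some nonabelian factor acts on $V$ with nonzero disorder. Otherwise it is
constant, as found in \cite{Gur}. For large representations the caps are an
essential part of the definition (\ref{bdef}), since other end conditions can
select another sector.

We end with the limits of the result. Eq.~(\ref{key}) involves no expansion and
no continuation in a replica number, but it is a statement of continuum field
theory. It takes for granted that the sigma model exists and is independent of
the regulator. The inequality (\ref{order}) is a mathematical theorem. We have
treated the running $b$ defined by the free energy, and have not determined the
pointwise sign of the correlator $H$ in the plane. Nor have we treated general
orthogonal, symplectic or exceptional gauge groups.

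\appendix

\section{}
\label{apzero}

Here we define $\Delta_j$ and relate its zeros to the solutions of
(\ref{riccati}).

The operator $D$ defines a holomorphic bundle $\cal E$ of rank $N$ and degree
zero on the sphere. Every such bundle is a sum of line bundles ${\cal O}(n_i)$
with $\sum n_i=0$. Spinors take values in ${\cal O}(-1)$, so $\Delta_0=0$ exactly
when $\cal E$ is nontrivial. At a generic point of this hypersurface
\be
\label{jump}
{\cal E}={\cal O}(1)\oplus{\cal O}^{N-2}\oplus{\cal O}(-1).
\ee
Away from it, the regular vector functions annihilated by $D$ are $\psi=\Psi v$
with constant $v$.

For $1\le j\le N-1$ choose generic subspaces $K_-,K_+\subset\mathbb C^N$ of
codimensions $j$ and $N-j$, and consider the problem
\be
\label{bvp}
D\psi=0,\qquad\psi({\rm south})\in K_-,\qquad\psi({\rm north})\in K_+ .
\ee
It has index zero, and its holomorphic determinant is
\be
\Delta_j=\Delta_0\,\det\left(M:K_-\to\mathbb C^N/K_+\right).
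\ee
The generic zeros of all the $\Delta_j$ are simple. Indeed, if $\psi$ and
$\tilde\psi$ are the right and left zero modes, then
$\delta\Delta_j\propto\int\tilde\psi\,\delta A\,\psi$. The matrix
$\psi\tilde\psi$ has rank one, so this cannot vanish for all traceless
$\delta A$.

A solution of (\ref{riccati}) of degree $d$ is the same thing as a holomorphic
subbundle ${\cal O}(-d)\subset\cal E$. The bundle (\ref{jump}) has exactly one
subbundle ${\cal O}(1)$, and the trivial bundle has none. So the generic zeros of
$\Delta_0$ correspond one to one to solutions with $d=-1$.

Similarly, a subbundle ${\cal O}$ is spanned by a nowhere vanishing solution of
$D\psi=0$. For $j\ge1$ the generic zeros of $\Delta_j$ therefore correspond one
to one to solutions with $d=0$ for which $w({\rm south})$ lies on $j$ given
hyperplanes and $w({\rm north})$ lies on $N-j$ others.

The linearization of (\ref{riccati}) has index $N-1+Nd$. In both cases there is
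thus one more complex equation than there are unknowns.

Now expand $A=\sum_\nu c_\nu e_\nu$ in orthonormal modes, damped smoothly at
momenta above $\Lambda$. The $c_\nu$ are independent complex gaussians of
variance $g$, so their distribution obeys the heat equation in $g$. Using
$\partial_c\partial_{\bar c}\log|c|^2=\pi\delta^2(c)$, we find
\be
\label{density}
{d\over dg}\,\overline{\log|\Delta_j|^2}
=\sum_\nu\overline{\partial_{c_\nu}\partial_{\bar c_\nu}\log|\Delta_j|^2}
=\pi\sum_\nu\overline{\sum_{c_*}\delta^2(c_\nu-c_*)} .
\ee
Here $c_*$ runs over the zeros of $\Delta_j$ as a function of $c_\nu$, with the
other coefficients fixed.

\section{}
\label{apsigma}

Let us turn (\ref{density}) into (\ref{corr}).

Introduce commuting fields $p_i$, anticommuting fields $\chi^i$ and $\eta_i$, and
a nilpotent variation $Qw^i=\chi^i$, $Q\eta_i=ip_i$. A second variation $\bar Q$
acts in the same way on the conjugate fields. At fixed $A$ take the action
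\be
S_A=-\int\left[Q(\eta_iE^i)+\bar Q(\bar\eta_i\bar E^i)\right].
\ee
The integral over $p$ imposes $E=0$, and the fermions supply the squared modulus
of the Jacobian. Every isolated solution, of any degree, is thus counted with
weight one. The condition that $w(r)$ lie on a hyperplane $l(w)=0$ is imposed,
together with its row of the Jacobian, by inserting
$\sigma(r)=\delta^2(l)\,Ql\,\bar Q\bar l$.

We have one equation too many, so we regard $c_\nu$ as an additional unknown.
The Jacobian acquires the column $\partial E^i/\partial c_\nu=e_\nu^ak_a^i$,
which is produced by inserting $\int\eta_ie^a_\nu k^i_a$ and its conjugate. With
these insertions, and with $c_\nu$ left unintegrated, the path integral equals
$\sum_{c_*}\delta^2(c_\nu-c_*)$. By completeness of the modes, the sum of the
insertions over $\nu$ is $\int Y$, where
\be
Y=G^{i\bar l}\bar\eta_l\eta_i,\qquad G^{i\bar l}=\sum_ak_a^i\bar k_a^l .
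\ee
The tensor $G^{i\bar l}$ is SU$(N)$ invariant and equals $\delta^{il}$ at $w=0$.
It is therefore the inverse of the Fubini--Study metric with K\"ahler potential
$\log(1+|w|^2)$.

The field $A^a$ enters $S_A$ linearly, multiplying $Q(\eta_ik^i_a)$. Its gaussian
average gives
\be
\label{action}
S=S_{A=0}-g\int Q\bar Q\,Y .
\ee
Thus (\ref{density}) becomes, up to a constant factor common to all $j$,
\be
\label{Ycorr}
{dW_j\over dg}\propto\VEV{\sigma^{N-j}\,Y(r)\,\sigma^j}_{d=0}\quad(j\ge1),
\qquad
{dW_0\over dg}\propto\VEV{Y(r)}_{d=-1},
\ee
with the correlators computed from (\ref{action}). Points $r$ near the caps drop
out in the limit $\ell\to\infty$.

To recognize (\ref{action}), integrate out $p$. By symmetry it is enough to do so
at $w=0$, where the first derivatives of $G$ vanish. We obtain the fermion kinetic
terms, a quartic fermion term proportional to the curvature
$\partial_k\bar\partial_nG^{i\bar l}$, and the bosonic action
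\be
{4\over g}\int G_{i\bar l}\,\bar\partial w^i\,\partial\bar w^l
={1\over g}\int G_{i\bar l}\,\partial_\mu w^i\partial_\mu\bar w^l
-{2\pi d\over g}.
\ee
This is Witten's twisted $\CP$ model \cite{Witten}, as expected from
\cite{Bykov}, and $\sigma$ is its hyperplane class. In the standard normalization
the last term is absent and an instanton has the weight $\beta=e^{-2\pi/g}$. Our
correlators of degree $d$ are $\beta^{-d}$ times the standard ones. So the
correlator for $j=0$ in (\ref{Ycorr}) is $\beta\VEV{Y}$ in the standard model. By
the ring relation $\sigma^N=\beta$, this is $\VEV{\sigma^NY}$, which has the same
form as the others.

Finally, consider renormalization. The cutoff on $A$ preserves $Q$, $\bar Q$ and
SU$(N)$, and it smears $Y$ in the same way in (\ref{action}) and in
(\ref{Ycorr}). The operator $Y$ is the only invariant scalar of dimension at most
two with its fermion numbers. Hence the interaction $Q\bar QY$ only renormalizes
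itself, and the continuum limit is the sigma model. On a circle of length $L$ its
instanton weight runs as $|\beta|^2=(mL)^{2N}=e^s$ \cite{CV2}.

In (\ref{action}) instantons have weight one for every $g$. Changing $g$ therefore
changes only the antiholomorphic coupling, by $d\log\bar\beta=ds$. The operator
whose $Q\bar Q$ descendant multiplies $\log\bar\beta$ in the action is, by
definition, $\bar\sigma$. Comparing with (\ref{action}), we get
$Y\,dg\propto\bar\sigma\,ds$ with a numerical coefficient. Substituting this in
(\ref{Ycorr}) gives (\ref{corr}).

\section{}
\label{aptt}

We use the following results of Cecotti and Vafa \cite{CV1,CV2} for the model on
a circle of unit length.

(i) There are $N$ ground states $|j\rangle$, $0\le j\le N-1$. The state
$|j\rangle$ is prepared by a twisted cap with $\sigma^j$ inserted, followed by a
long tube. Gluing two such caps gives $\VEV{\sigma^i\sigma^j}=\delta_{i+j,N-1}$.

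(ii) Projected on the ground states, $\sigma|j\rangle=|j+1\rangle$ with
$|N\rangle=\beta|0\rangle$, and $\bar\sigma$ is the adjoint of $\sigma$.

(iii) The ground states are orthogonal. Their squared norms $h_j$ depend only on
$s=\log|\beta|^2$ and satisfy $h_jh_{N-1-j}=1$. With
\be
\label{Udef}
U_j={h_j\over h_{j-1}}\quad(1\le j\le N-1),\qquad
U_0=U_N={|\beta|^2h_0\over h_{N-1}},
\ee
they obey the $tt^*$ equations $(\log h_j)''=U_j-U_{j+1}$.

(iv) As $s\to-\infty$, $h_j\simeq j!\,|s|^{N-1-2j}/(N-1-j)!$.

Statements (iii) and (iv) give (\ref{toda}) and the first condition in
(\ref{bc}), and (\ref{Udef}) fixes the normalization of $m$. Existence and
uniqueness of the solution which is smooth for all $s$ and has
$\log h_j=o(|s|)$ at $-\infty$ are proved in \cite{GIL}. It is also shown there
that $\log[U_j/(mL)^2]$ decays at least as fast as $e^{-4N\sin(\pi/N)\,mL}$.

By (ii) and (iii),
\be
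\bar\sigma|j\rangle={h_j\over h_{j-1}}|j-1\rangle\quad(j\ge1),\qquad
\bar\sigma|0\rangle={\bar\beta h_0\over h_{N-1}}|N-1\rangle .
\ee
Gluing on the north cap with the help of (i), and using $\sigma^N=\beta$ for
$j=0$, we find that the correlator in (\ref{corr}) equals $U_j$.

The number $\kappa$ can be found at weak disorder, where $|s|\simeq4\pi/g$. There
(\ref{corr}) and (\ref{bc}) give
\be
\label{weak}
W_j-W_0\simeq\kappa\,j(N-j)\,{g\over4\pi}.
\ee
We compare this with a direct calculation of the standard kind \cite{Newman}. The
solutions of $D\psi=0$ which are constant in $x$ at $g=0$ are separated from the
others by a gap $2\pi$ in growth rate. To first order in $g$, $M$ is therefore the
ordered exponential of $-\int_0^1A\,dx$, a white noise in $t$ of strength $g$.

Consider a subspace of dimension $N-j$ with orthogonal projector $P$. Under a
small step $e^X$ the logarithm of its squared volume changes by
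$\log\det(Pe^{X^\dagger}e^XP)$, the determinant being taken on the subspace. The
only term of order $dt$ with nonzero mean is $\Tr PX^\dagger(1-P)XP$, and its mean
is $j(N-j)g\,dt$. Hence $W_j-W_0\simeq j(N-j)g$. This reproduces the dependence
of (\ref{weak}) on $j$ and gives $\kappa=4\pi$.

\section{}
\label{apmono}

Let us prove (\ref{order}) from (\ref{toda}) and (\ref{bc}).

Put $n=[N/2]$ and
\be
y_j=\log U_{j-1}-\log U_j,\qquad X_j=U_{j-1}-U_j .
\ee
These two quantities have the same sign, and (\ref{toda}) gives
\be
\label{yeq}
y_j''=2X_j-X_{j-1}-X_{j+1}.
\ee
The symmetry $U_j=U_{N-j}$ gives $X_0=-X_1$. It also gives $X_{n+1}=-X_n$ for even
$N$ and $X_{n+1}=0$ for odd $N$.

Consider $\Phi(s)=\sum_{j=1}^n\max(y_j,0)$. The corners of $\max(y_j,0)$ are
convex, so in the sense of distributions $\Phi''$ is at least the sum of $y_j''$
over those $j\in\{1,\dots,n\}$ with $y_j>0$. Split this set into maximal runs of
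consecutive integers. For a run $p,\dots,q$, (\ref{yeq}) gives
\be
\sum_{j=p}^qy_j''=(X_p-X_{p-1})+(X_q-X_{q+1})>0 .
\ee
Indeed, $X_p$ and $X_q$ are positive, while $X_{p-1}$ and $X_{q+1}$ are not. For
$p=1$ or $q=n$ the latter follows from the symmetry relations above. Thus $\Phi$
is convex.

By (\ref{bc}), $\Phi\to0$ as $s\to+\infty$. As $s\to-\infty$, $U_0$ is
exponentially small and $j(N-j)$ increases strictly for $j\le n$, so all the $y_j$
in the sum become negative and $\Phi=0$. A nonnegative convex function which tends
to zero at both ends vanishes. This proves $U_0\le U_1\le\dots\le U_n$.

To see that the first inequality is strict, let $v=-y_1\ge0$. We have $X_2\le0$
for $N\ge3$ and $X_2=-X_1$ for $N=2$. Hence
\be
v''=-3X_1+X_2\le-4X_1=4U_1\left(1-e^{-v}\right)\le4U_1v .
\ee
If $v$ vanished at some point, $v'$ would vanish there too, and Gronwall's
inequality would give $v\equiv0$. This is impossible, because $v\to\infty$ as
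$s\to-\infty$. So (\ref{order}) holds.

In the main text we also used the limits of $(\log U_j)'$. For $1\le j\le N-1$ and
$s\to-\infty$ we have $(\log U_j)''=O(s^{-2})$, so the first derivative has a
limit. The limit is zero because $\log U_j=o(|s|)$. The same argument applied to
$\log U_j-s/N$ shows that $(\log U_j)'\to1/N$ exponentially fast in $mL$ as
$s\to+\infty$.

\section{}
\label{aplarge}

Here we test the result at large $N$, where the self-consistent Born
approximation applies and the sigma model is not needed.

Impose $\psi(x+1)=e^{-2\pi ia}\psi(x)$ with $a_j<a<a_{j+1}$. This shifts all the
exponents by $-a$, so the solutions which decay at both ends of the cylinder are
those counted by $\Delta_j$. Where the self-energy $\Sigma$ is nonzero, the saddle
point gives
\be
{4\pi\over gN}=\sum_n\left[(n-a)^2+\left({\Sigma\over2\pi}\right)^2\right]^{-1/2},
\qquad{dW_j\over dg}={\Sigma^2\over g^2}.
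\ee
Define $U$ by (\ref{key}). Since $ds/dg=4\pi/g^2$, we get $(\Sigma/2\pi)^2=4U$.
Up to a constant which absorbs the cutoff,
\be
s=-N\sum_n\left[(n-a)^2+4U\right]^{-1/2}.
\ee
Each term of this sum satisfies
\be
\label{laplace}
\partial_U(U\partial_Us)+\partial_a^2s=0 .
\ee

On the other hand, at large $N$ (\ref{aprime}) and (\ref{lyap}) become
$\partial_sa=-\partial_jU$ and $\partial_ja=\partial_s\log U$. Taking $a$ and $U$
as the independent variables turns these into $\partial_Uj=-\partial_as$ and
$\partial_aj=U\partial_Us$. Their compatibility condition is exactly
(\ref{laplace}), including the relative coefficient of its two terms. A
linearization of this kind was used for the large $N$ sigma model in \cite{BD}.

\end{document}
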